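\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Sch}{\mathcal S}
\newcommand{\GG}{\mathbf G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{{1\oplus1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\St}{\mathrm{St}}
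\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}_2}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Mod-$2$ Hecke algebras of odd level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $N$, we prove that the big Hecke algebra of mod-$2$ modular forms of level $\Gamma_0(N)$, localized at the trivial representation, is a universal pseudodeformation ring, nilpotents included. We show that it is Cohen--Macaulay of dimension $2$ and compute its type. We also obtain a big $R=\TT$ theorem over $\ZZ_2$ for the trivial residual representation.
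\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper identifies the trivial component of the big mod-$2$ Hecke algebra with a Galois deformation ring in every odd level. We begin with informal notation; precise definitions are in \S\ref{defs}.

Let $N$ be odd, and let $M(N,\FF_2)\subset\FF_2\lb q\rb$ be spanned by the reductions of the integral modular forms of level $\Gamma_0(N)$ and all weights. The operators $T_v$, for primes $v\nmid 2N$, topologically generate a semilocal algebra $A(N,\FF_2)$ of endomorphisms of this space. Write $A(N)_\one$ for the local factor where every $T_v$ has eigenvalue $0$. It carries an odd pseudodeformation of $\one$ with determinant $1$, unramified outside $2N$. It is therefore a quotient of the universal ring $\hat\RR(N)$ for such pseudodeformations.

\subsection{Historical context}
\begin{itemize}[itemsep=3pt,leftmargin=3.5em]
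\item[2012] Nicolas and Serre \cite{NS} prove that $A(1,\FF_2)=\FF_2\lb T_3,T_5\rb$, and Bella\"iche \cite{B} identifies this ring with $\hat\RR(1)$.
\item[$\geq2015$] For $p\ge5$, Bella\"iche--Khare \cite{BK} and Deo \cite{D} bound the dimension of mod-$p$ Hecke algebras from below and determine them in unobstructed cases. For odd $p$, density of modular points in residually reducible pseudodeformation spaces is studied by Deo \cite{D2} and Zhang \cite{Z}.
\item[2022] Deo and Medvedovsky \cite{DM} treat $N=3$ and $N=5$. They show that $\hat\RR(N)$ and $A(N)_\one$ have the same reduced quotient, and that
\begin{equation}\label{DMring}
A(N)_\one\cong\FF_2\lb x,y,z,w\rb/(xz,\,xw,\,(z+w)^2).
\end{equation}
Monsky obtained \eqref{DMring} by other methods; see \cite[\S1.5]{DM}. The proof in \cite{DM} needs $X_0(2N)$ to have genus zero.
\item[2026] Two preprints of OpenAI concern $2$-adic Hecke algebras at all residual representations. They show that odd absolutely irreducible $2$-adic representations are pro-modular at some tame level, possibly involving auxiliary primes \cite{O1}, and that all components of the Hecke algebra have dimension $4$ \cite{O2}.
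\end{itemize}

\subsection{Main results}
Following \cite{DM}, a pseudodeformation $t$ has \emph{level-$\ell$ shape} if $t(di)=t(d)$ for all $d$ in a decomposition group at $\ell$ and all $i$ in its inertia subgroup. Let $\RR(N)$ be the quotient of $\hat\RR(N)$ obtained by imposing level-$\ell$ shape at each prime $\ell$ dividing $N$ exactly once.

\begin{thma}[see Theorem \ref{main} and Corollary \ref{red}]\label{A}
For every odd $N\ge1$, the natural map $\RR(N)\to A(N)_\one$ is an isomorphism. In particular,
\[
\hat\RR(N)\cong A(N^2)_\one\qquad\text{and}\qquad\hat\RR(N)^{\rm red}\cong A(N)_\one^{\rm red}.
\]
\end{thma}

This yields a presentation of $A(N)_\one$ as a quotient of a completed ring of matrix invariants; see \eqref{pres}. It also has the following structural counterpart.

\begin{thma}[see Theorem \ref{main}]\label{B}
Let $N$ be odd, and let $s$ be the number of primes dividing $N$ exactly once. Then $A(N)_\one$ is Cohen--Macaulay of Krull dimension $2$ and of type $2^s$. In particular, it is Gorenstein if and only if $s=0$.
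\end{thma}

The isomorphism lifts to characteristic zero, where the determinant may vary.

\begin{thma}[see \S\ref{twoadic}]\label{C}
Let $N>1$ be odd. Let $\tilde R$ be the universal $\ZZ_2$-algebra for pseudodeformations $(t,d)$ of $\one$ that are unramified outside $2N$ and satisfy $t(c)=0$, $d(c)=-1$ at complex conjugation. Let $\tilde\TT$ be the limit over $a$ of the $\ZZ_2$-algebras generated by $T_v$ and $\langle v\rangle$, for $v\nmid 2N$, on the $\one$-component of the weight-$2$ modular forms of level $\Gamma_1(2^aN^2)$. Then $\tilde R\cong\tilde\TT$, and this ring is reduced and Gorenstein of dimension $4$.
\end{thma}

\subsection{Overview of proofs}
We raise the level from $1$. The pro-$2$ Galois group has one tame relation for each odd ramified prime. These relations give a complex of modules of covariants whose $H_0$ is the deformation ring. Its terms are maximal Cohen--Macaulay, even in characteristic $2$ (Proposition \ref{CM}). Duality then gives a criterion for the deformation ring to act faithfully on a module: a certain map from the level-one ring must be injective on local cohomology (Proposition \ref{criterion}). The criterion assumes no bound on the dimension of the deformation ring; the bound is part of its conclusion.

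We verify the criterion for the completed homology of the quaternion algebra ramified at $2$ and $\infty$. The inputs are Ihara's lemma and a bound on the size of a Hecke eigenspace (Proposition \ref{GK}), which we deduce from the $2$-adic local Langlands correspondence. An argument with $q$-expansions then brings us back to mod-$2$ modular forms.

\subsection{Comparison with earlier results}
Theorem \ref{A} removes from the first main theorem of \cite{DM} both the restriction on the level and the passage to reduced quotients. Together with Corollary \ref{explicit}, it settles questions (1)--(4) of \cite[\S15.3]{DM}. Unlike \cite{O1,O2}, we treat a single residual representation, but we determine the rings themselves, integrally and at the given level. We use neither those preprints nor Taylor--Wiles patching.

Several ideas come from elsewhere. Our criterion is modelled on the Gorenstein step in the numerical criterion of Wiles and Lenstra \cite{Len}; see \cite{IKM} for a version in higher codimension. Proving Cohen--Macaulayness of covariants by realizing them as Frobenius summands is an idea of Raedschelders, \v Spenko and Van den Bergh \cite{RSV}, who treat vectors rather than matrices. Deducing depth from Gelfand--Kirillov dimension is in the spirit of Gee and Newton \cite{GN}. Lemma \ref{finlen} follows Pan \cite[\S3.5]{Pan} and Pa\v sk\=unas--Tung \cite[\S7]{PT}. Our use of Ludwig's vanishing theorem follows Pa\v sk\=unas \cite{Pas}; related dimension bounds are in \cite{HW,HM}.

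\section{Definitions and notation}\label{defs}

\subsection{Deformation rings}
Fix a finite nonempty set $S$ of odd primes. Put $r=\#S$ and $N_S=\prod_{\ell\in S}\ell^2$. Let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S\cup\{2,\infty\}$, with complex conjugation $c$ and $2$-adic cyclotomic character $\eps$.

Pseudorepresentations $(t,d)$ are continuous two-dimensional determinants in the sense of Chenevier \cite{C}. Such a pair factors through the quotient by its kernel, the closed normal subgroup of those $h$ with $d(h)=1$ and $t(gh)=t(g)$ for all $g$.

Let $N$ have all its prime factors in $S$. Let $R(N)$ be the universal complete local $\ZZ_2$-algebra for pseudodeformations of $\one$ on $G_S$ that satisfy $d=\eps$ and $t(c)=0$, are unramified at the $\ell\in S$ not dividing $N$, and have level-$\ell$ shape at the $\ell\,\|\,N$. It is noetherian and independent of $S$, and $\RR(N)=R(N)/2$. Put $R_S=R(N_S)$ and $\RR_S=R_S/2$. Note that $\hat\RR(N)=\RR(N^2)$. We write $\mm$ for the maximal ideal of any of these rings.

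An eigenform of level $\Gamma_0(N)$ has unipotent inertia at each $\ell\,\|\,N$, by Carayol's theorem. As in \cite[Corollary 4.3]{DM}, this gives a surjection $\RR(N)\to A(N)_\one$ with $t(\Frob_v)\mapsto T_v$.

\subsection{The Galois group}
Pseudodeformations of $\one$ factor through the maximal pro-$2$ quotient $\Gamma$ of $G_S$ \cite[Lemma 3.8]{C}. For $\ell\in S$, let $\tau_\ell$ generate an inertia group at $\ell$ in $\Gamma$, and choose $g_0$ with $\eps(g_0)=5$. The $n:=r+2$ elements $c,g_0,\tau_\ell$ form a basis of the Frattini quotient of $\Gamma$. Let $F$ be the free pro-$2$ group on them. Let $\sigma_\ell\in F$ lift a Frobenius element of the corresponding decomposition group, and put
\[
h_\ell=\sigma_\ell\tau_\ell\sigma_\ell^{-1}\tau_\ell^{-\ell}.
\]
The following presentation, of the type studied by Koch, is well known.

\begin{lem}\label{koch}
$\Gamma$ is the quotient of $F$ by the relations $c^2=1$ and $h_\ell=1$ for $\ell\in S$.
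\end{lem}
\begin{proof}
Let $\Gamma'$ be this quotient. The surjection $\Gamma'\to\Gamma$ is an isomorphism on $H^1(-,\FF_2)$. Since $\ZZ[1/2N_S]$ has trivial Picard group, reciprocity for the Brauer group gives injections
\[
H^2(\Gamma,\FF_2)\hookrightarrow H^2(G_S,\FF_2)\hookrightarrow\bigoplus_{v\in S\cup\{\infty\}}H^2(\QQ_v,\FF_2).
\]
For these $v$, the map $G_{\QQ_v}\to\Gamma$ lifts to $\Gamma'$. So $H^2(\Gamma,\FF_2)$ injects into $H^2(\Gamma',\FF_2)$, and the five-term exact sequence gives $\Gamma'=\Gamma$.
\end{proof}

\section{Pseudodeformations of a free group}

\subsection{Matrix invariants}\label{invariants}
Let the group scheme $\GG=\SL_2$ over $\ZZ_2$ act on $\Mat$ by conjugation. Put $W_j=\Mat^{\otimes j}\cong V^{\otimes 2j}$, where $V$ is the standard representation. Call a $\GG$-module $X$ \emph{acyclic} if $H^i(\GG,X\otimes W_j)=0$ for all $i>0$ and $j\geq0$.

The coordinate ring $B_0$ of $n$ generic $2\times2$ matrices $x_1,\dots,x_n$ has a good filtration, and so is acyclic \cite{Don}, \cite[II.4 and II.B]{J}. Acyclicity is preserved by dividing by an invariant nonzerodivisor and by flat base change over the invariants. By dimension shifting, a bounded exact complex of acyclic modules stays exact under $(-\otimes W_j)^\GG$.

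Put $P_0=B_0^\GG$. We use two theorems of invariant theory. The algebra $(B_0\otimes\Mat)^\GG$ is spanned over $P_0$ by finitely many monomials in the $x_i$ \cite{Don,DP}. And $P_0$ is the universal ring for two-dimensional determinants on the free algebra on $n$ letters (Donkin, Zubkov, Vaccarino; see \cite[Theorem 1.15]{C}).

Match $x_1,\dots,x_n$ with the generators $c,g_0,\tau_\ell$ of $F$. Divide $P_0$ by the $n+1$ elements
\begin{equation}\label{cut}
\tr x_1,\qquad \det x_i-\eps(x_i)\quad(1\le i\le n),
\end{equation}
and complete at the image of the \emph{trivial point}, where all $x_i$ equal $1\in\Mat(\FF_2)$. Call the result $(P,\mm)$, and put
\[
B=P\otimes_{P_0}B_0,\qquad E=(B\otimes\Mat)^\GG.
\]
The elements \eqref{cut} and $2$ form a regular sequence in $B_0$. So $B$ and $B/2$ are acyclic, and $(B\otimes W_j)^\GG=P\otimes_{P_0}(B_0\otimes W_j)^\GG$.

Every element of the ideal of $E$ generated by the $x_i-1$ has trace and determinant in $\mm$, hence has square zero in $E/\mm E$. Thus $E$ is local with residue field $\FF_2$, and we obtain a continuous homomorphism $F\to E^\times$. By the theorems just quoted, its trace and determinant make $P$ the universal ring for pseudodeformations of $\one$ on $F$ with $d=\eps$ and $t(c)=0$. The relation $h=1$, for $h\in F$ with $\eps(h)=1$, is imposed by the ideal $\tr((h-1)E)$. Since $c^2=1$ in $E$, Lemma \ref{koch} gives
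\begin{equation}\label{RS}
R_S=P\Big/\sum_{\ell\in S}\tr\big((h_\ell-1)E\big),\qquad
R(1)=P\Big/\sum_{\ell\in S}\tr\big((\tau_\ell-1)E\big)\cong\ZZ_2\lb x,y\rb .
\end{equation}
The last isomorphism holds because the invariants of two matrices form a polynomial ring in their traces, their determinants and the trace of their product.

\subsection{Cohen--Macaulay covariants}
The next lemma is over $\bar\FF_2$. Fix a power $q>r$ of $2$. Let $\St=\Sym^{q-1}V$ be the Steinberg module, and let $X^{(q)}$ be the twist of $X$ by the $q$-power Frobenius. Write $X\prec Y$ if $X$ is a direct summand of a finite sum of copies of $Y$.

\begin{lem}\label{steinberg}
For $0\le j\le r$ we have $\St\otimes W_j^{(q)}\prec\St^{\otimes(2n-1)}$.
\end{lem}
\begin{proof}
Let $L(b)$ be the simple module of highest weight $b$. Suppose $b<q$. The module $\St\otimes L(b)$ is induced from a module for a Borel subgroup whose weights are all dominant. By Kempf's vanishing theorem it has a good filtration. Being self-dual, it is tilting. If $q\le b<2q$, Steinberg's tensor product theorem gives $\St\otimes L(b)=\Sym^{2q-1}V\otimes L(b-q)$, which is tilting for the same reason.

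Extensions between tilting modules split. So if all weights of $X$ are less than $2q$, then $\St\otimes X$ is the direct sum of the $\St\otimes L$ over the composition factors $L$ of $X$. Now $V^{(q)}=L(q)$ is a composition factor of $\St\otimes V$, and every $L(b)$ with $b\le2q-2$ even is a composition factor of $\St\otimes\St$. Therefore
\[
\St\otimes V^{(q)}\prec\St^{\otimes2}\otimes V,\qquad \St\otimes V^{\otimes2j}\prec\St^{\otimes3},\qquad\St\prec\St^{\otimes3}.
\]
Applying the first relation $2j$ times, and then the other two, gives
\[
\St\otimes W_j^{(q)}\prec\St^{\otimes(2j+1)}\otimes V^{\otimes2j}\prec\St^{\otimes(2j+3)}\prec\St^{\otimes(2r+3)}.\qedhere
\]
\end{proof}

\begin{prop}\label{CM}
The ring $P$ is $\ZZ_2$-flat and Gorenstein of dimension $3r+3$. For $0\le j\le r$, the $P$-module $(B\otimes W_j)^\GG$ is maximal Cohen--Macaulay. The trace form identifies $E$ with $\Hom_P(E,P)$.
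\end{prop}
\begin{proof}
Let $B_1=B_0\otimes\bar\FF_2$. By Hashimoto's theorem \cite{Has}, the invariants of a connected reductive group on a symmetric algebra with a good filtration form a strongly $F$-regular ring. So $B_1^\GG$, which has dimension $4n-3$, is Cohen--Macaulay. It is factorial because $\GG$ is connected and has no nontrivial characters. Hence it is Gorenstein, by Murthy's theorem. The first assertion follows on cutting by \eqref{cut}.

For the second, put $B_2=B_1/(\det x_1,\dots,\det x_n)$. The $\det x_i$ form a homogeneous regular sequence. So $B_2^\GG$ is Cohen--Macaulay, and it suffices to show that $(B_2\otimes W_j)^\GG$ is maximal Cohen--Macaulay over $B_2^\GG$.

The ring $B_2$ is the tensor product of $n$ copies of the Segre ring $\bigoplus_d\Sym^dV\otimes\Sym^dV$. Multiplication is an isomorphism $\St\otimes(\Sym^dV)^{(q)}\to\Sym^{qd+q-1}V$, as one sees on monomials. So the part of $B_2$ in which all $n$ degrees are $\equiv-1\pmod q$ is $\St^{\otimes2n}\otimes B_2^{(q)}$, where $B_2^{(q)}$ is identified with the subring of $q$-th powers. This part is an equivariant direct summand of the $B_2^{(q)}$-module $B_2$. Its invariants are a summand of $B_2^\GG$, hence maximal Cohen--Macaulay over $(B_2^\GG)^{(q)}$. By Lemma \ref{steinberg}, the same holds for
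\[
\big(\St\otimes\St\otimes(W_j\otimes B_2)^{(q)}\big)^\GG=\big((W_j\otimes B_2)^\GG\big)^{(q)}.
\]
The equality holds because $\St$ is simple and self-dual over the kernel of the $q$-power Frobenius.

Finally, $E$ is a Cayley--Hamilton algebra, so it is Azumaya wherever the pseudorepresentation is absolutely irreducible \cite[Theorem 2.22]{C}. There the trace form is perfect. The remaining locus comes from diagonal matrices and has dimension at most $n$, hence codimension at least $2n-3\ge3$. As $E$ and $\Hom_P(E,P)$ are maximal Cohen--Macaulay, the map between them is an isomorphism.
\end{proof}

\section{Three complexes at a prime $\ell$}

Fix $\ell\in S$. Let $\OO$ be the coordinate ring over $\ZZ_2$ of pairs of matrices $(\sigma,\tau)$ with $\det\sigma=\ell$ and $\det\tau=1$. It is regular and acyclic. Put
\[
h=\sigma\tau\sigma^{-1}\tau^{-\ell},\qquad\nu=\tau-1,\qquad\theta=\tr\sigma,\qquad a=\tr\nu,\qquad b=\tr\nu\sigma,
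\]
and write $X^*=\tr X-X$ for the adjugate.

All complexes in this section are equivariant, with terms that are sums of copies of $\OO$ and $\Mat(\OO)$. By \S\ref{invariants} they have the following \emph{lifting property}. If the target complex is exact in positive degrees, then an equivariant map in degree $0$ that takes boundaries to boundaries extends to an equivariant chain map.

\subsection{The unramified and unrestricted conditions}
For $g\in\{\tau,h\}$, define a complex in degrees $3,2,1,0$ by
\[
\KK(g):\quad\OO\xrightarrow{\ 1\,\mapsto\, g-1\ }\Mat(\OO)\xrightarrow{\ \partial_g\ }\Mat(\OO)\xrightarrow{\ X\,\mapsto\,\tr((g-1)X)\ }\OO,\qquad\partial_gX=X^*+g^{-1}X.
\]
The composites vanish because $g^*=g^{-1}$.

This complex is exact at every field-valued point where $g\ne1$. To see this, it suffices to show that $\ker\partial_g$ has dimension at most $1$. If $\partial_gX=0$, then taking adjugates shows that $X$ commutes with $g$. For nonscalar $g$, the commutant has dimension $2$ and $\partial_g1\ne0$. For $g=-1\neq1$, the kernel consists of the scalars.

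The locus $\tau=1$ has codimension $3$. By the acyclicity lemma of Peskine and Szpiro, $\KK(\tau)$ is a resolution of the quotient $\OO/(\nu)$ by the entries of $\nu$. Write $\KK(g)^\vee$ for the dual complex under the trace form, placed in the same degrees. Its two outer maps are those of $\KK(g)$, and $\KK(\tau)^\vee$ also resolves $\OO/(\nu)$.

\begin{lem}\label{gysin}
There is an equivariant chain map $\KK(\tau)\to\KK(h)$ that is the identity in degree $3$ and multiplication by some $\eta_\ell\in\OO^\GG$ in degree $0$. There is a constant $u_\ell\in\ZZ_2^\times$ such that, at any field-valued point with $h=1$,
\[
\eta_\ell=\begin{cases}u_\ell(\ell-1)\big((\ell+1)^2-\theta^2\big)&\text{if }\tau=1,\\0&\text{if }\tau\ne1.\end{cases}
\]
\end{lem}
\begin{proof}
Since $h\equiv1\bmod(\nu)$, the identity of $\OO$ lifts to a chain map $\KK(h)^\vee\to\KK(\tau)^\vee$. Take its dual. The square in degrees $1$ and $0$ shows that $\eta_\ell\nu=0$ wherever $h=1$.

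It remains to compute $\eta_\ell$ modulo $(\nu)$. Near the identity of $\SL_2$, the complex $\KK(g)^\vee$ for the universal element $g$ is homotopy equivalent to the Koszul complex on three local coordinates $y_i$. Pull this back along $h$ and along $\tau$. The top differentials of all four complexes vanish modulo $(\nu)$, so modulo $(\nu)$ the top component of a chain map depends only on its homotopy class. Write $y_i(h)=\sum_kc_{ik}y_k(\tau)$. The comparison map of Koszul complexes has top component $\det(c_{ik})$. At $\tau=1$ the matrix $(c_{ik})$ is the derivative of $h$ in $\tau$, namely $\mathrm{Ad}\,\sigma-\ell$ on $\mathfrak{sl}_2$. Its determinant is $(1-\ell)((\ell+1)^2-\theta^2)$. Thus $\eta_\ell$ agrees with this up to a unit of the domain $\OO/(\nu)$. The unit is invariant, so lies in $\ZZ_2[\theta]^\times=\ZZ_2^\times$.
\end{proof}

\subsection{The level-$\ell$-shape condition}
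Put $\kappa=\theta\nu-(\ell+1)\nu\sigma$. We have $\det\nu=-a$. The Cayley--Hamilton identity and its polarization give, modulo $(a,b)$,
\begin{equation}\label{CH}
\nu^2\equiv\nu\sigma\nu\equiv0,\qquad\sigma\nu+\nu\sigma\equiv\theta\nu,\qquad (h-1)\tau^\ell\sigma=\sigma\tau-\tau^\ell\sigma\equiv\kappa.
\end{equation}
Hence the level-$\ell$-shape condition amounts to $a=b=0$. Indeed, these two equations are instances of it. Conversely, when they hold, $\tau^k-1=k\nu$ and $\tr(X\nu)=0$ for $X=1,\sigma,\nu,\nu\sigma$; these four matrices span the algebra generated by $\sigma$ and $\tau$.

\begin{lem}\label{shape}
There is a complex $\LL$ in degrees $3,2,1,0$ such that:
\begin{enumerate}
\item $\LL_3=\OO^2$, and $\LL_1\to\LL_0$ is the map $\OO^2\oplus\Mat(\OO)\to\OO$, $(\alpha,\beta,X)\mapsto\alpha a+\beta b+\tr\kappa X$;
\item $\LL$ is exact outside the locus $a=b=0$, $\kappa=0$;
\item $\LL_3\to\LL_2$ vanishes at the $\FF_2$-point $\sigma=\tau=1$.
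\end{enumerate}
\end{lem}
\begin{proof}
Let $\Kos$ be the Koszul complex on $a,b$. It is exact in positive degrees, also modulo $2$. We have $\partial_\tau\nu=0$ and $\partial_\tau(\nu\sigma)=\sigma^*\nu^*-\nu^*\sigma=b-a\sigma$. So there is a complex in degrees $2,1,0$,
\begin{gather*}
\mathcal F:\quad\OO^2\longrightarrow\Mat(\OO)\oplus\OO^2\longrightarrow\Mat(\OO),\\
(\lambda,\lambda')\mapsto(\lambda\nu+\lambda'\nu\sigma,\,-\lambda'b,\,\lambda'a),\qquad(X,\alpha,\beta)\mapsto\partial_\tau X+\alpha+\beta\sigma .
\end{gather*}
Define $\iota:\mathcal F\to\Kos$ by $\lambda'$ in degree $2$, by $(\alpha,\beta)$ in degree $1$, and by $X\mapsto\tr\nu X$ in degree $0$. Where $\tau\ne1$, this is a quasi-isomorphism, by the exactness of $\KK(\tau)$.

The map $X\mapsto\tr\kappa X$ takes the boundaries in $\mathcal F_0$ into $(a,b)$. Indeed, $\tr\kappa\equiv\tr\kappa\sigma\equiv0$, and
\[
\tr(\kappa\,\partial_\tau X)=\tr\big((\kappa^*+\kappa\tau^{-1})X\big)\equiv-\tr(\kappa\nu X)\equiv0
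\]
by \eqref{CH}. Extend it to a chain map $\mu:\mathcal F\to\Kos$, and let $\LL$ be the cone of $\mu$. Then (1) holds.

Near a point where $(a,b)\neq(0,0)$, both $\Kos$ and $\mathcal F$ are exact. Near a point where $\kappa\ne0$, both resolve $\OO/(a,b)$, and $\mu$ is surjective on $H_0$, hence bijective. This proves (2).

Modulo $2$ we have $\kappa=\theta\nu$, so $\mu$ is homotopic to $\theta\iota$. At the point in (3), both $\theta$ and $\mathcal F_2\to\mathcal F_1$ vanish. Hence $\mu_2$ vanishes there too, which proves (3).
\end{proof}

\section{A criterion for faithfulness}

The pair $(\sigma_\ell,\tau_\ell)$ in $E$ defines an equivariant map $\OO\to B$. By \eqref{RS} and the discussion after \eqref{CH},
\begin{equation}\label{pres}
R(N)=P\Big/\Big(\sum_{\ell\nmid N}\tr\big((\tau_\ell-1)E\big)+\sum_{\ell\mid N}\tr\big((h_\ell-1)E\big)+\sum_{\ell\,\|\,N}\big(\tr\tau_\ell-2,\ \tr\tau_\ell\sigma_\ell-\tr\sigma_\ell\big)\Big).
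\end{equation}
For each $\ell\in S$, take $\KK(\tau)$, $\LL$ or $\KK(h)$ according as $\ell\nmid N$, $\ell\,\|\,N$ or $\ell^2\mid N$. Base change these complexes to $B$, tensor them together, and let $C(N)$ be the complex of $\GG$-invariants. It lies in degrees $0,\dots,3r$. Its terms are sums of modules $(B\otimes W_j)^\GG$ with $j\le r$, so they are maximal Cohen--Macaulay. In particular $\Hom_P(C(N),P)$ computes $\Ext^*_P(C(N),P)$.

\begin{prop}\label{complex}
Let $s$ be the number of primes $\ell\,\|\,N$.
\begin{enumerate}
\item $H_0(C(N))=R(N)$, and all the homology of $C(N)$ is supported on $\Spec R(N)$.
\item If $s=0$, then $C(N)_{3r}=P$, and $\Ext^{3r}_P(C(N),P)$ is the quotient $R(N)$ of $P$.
\item If $\dim\RR(N)\le2$, then $C(N)$ resolves $R(N)$, and $R(N)$ is $\ZZ_2$-flat and Cohen--Macaulay of dimension $3$ and type $2^s$.
\end{enumerate}
Parts (1) and (2) also hold modulo $2$.
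\end{prop}
\begin{proof}
The description of $H_0$ follows from \eqref{pres} and \eqref{CH}. Let $f\in\ker(P\to R(N))$. At every point of $\Spec B[1/f]$, one of the tensor factors is exact, so their product is exact. Its terms are acyclic, so $C(N)[1/f]$ is exact. This proves (1).

If $s=0$, the top differential $P\to E^r$ has components $\pm(\tau_\ell-1)$ or $\pm(h_\ell-1)$. So (2) follows from \eqref{pres} and the self-duality of $E$. Both arguments apply modulo $2$.

In (3), the quotient $R(N)\to R(1)$ shows that $\dim R(N)=3$ and $\dim\RR(N)=2$. The homology of $C(N)$ therefore has codimension $3r$, the length of the complex. By the acyclicity lemma, $C(N)$ is a resolution and $R(N)$ is Cohen--Macaulay. Since $2$ lowers the dimension, it is a nonzerodivisor. The canonical module $\Ext^{3r}_P(C(N),P)$ is the cokernel of a map to $P^{2^s}$ from a sum of copies of $P$ and $E$. By Lemma \ref{shape}(3), the top differential of every tensor factor vanishes at the trivial point. So the image lies in $\mm P^{2^s}$, and the canonical module needs exactly $2^s$ generators.
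\end{proof}

The tensor product of the maps in Lemma \ref{gysin} is a chain map $C(1)\to C(N_S)$. It is the identity in degree $3r$, and in degree $0$ it is multiplication by
\[
\gamma=\prod_{\ell\in S}\eta_\ell\in P.
\]
In particular, $1\mapsto\gamma$ defines a linear map $\RR(1)\to\RR_S$.

\begin{prop}\label{criterion}
Let $\MM$ be an $\RR_S$-module and $w\in\MM$. Suppose that the map $\RR(1)\to\MM$, $1\mapsto\gamma w$, is injective on the local cohomology $H^2_\mm$. Then $w$ has zero annihilator in $\RR_S$, and $\dim\RR_S\le2$.
\end{prop}
\begin{proof}
Use bars for reduction modulo $2$, and put $T=\RR_Sw$. The map $\RR(1)\to T$ is also injective on $H^2_\mm$. By Proposition \ref{complex}(3) and \eqref{RS}, $\bar C(1)$ resolves $\RR(1)$. So this map is the composite $\bar C(1)\to\bar C(N_S)\to T$. Applying $\Ext^{3r}_{\bar P}(-,\bar P)$ gives
\[
\Ext^{3r}_{\bar P}(T,\bar P)\longrightarrow\RR_S\longrightarrow\RR(1),
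\]
where the second arrow is the natural projection, by Proposition \ref{complex}(2). The ring $\bar P$ is Gorenstein of dimension $3r+2$, so local duality shows that the composite is surjective. The image of the first arrow thus contains a unit, and that arrow is surjective. Its source is killed by the annihilator of $w$ and is supported in codimension at least $3r$. Both claims follow.
\end{proof}

\section{Hecke eigenspaces on the quaternion algebra ramified at $2$}

Let $D$ be the quaternion algebra over $\QQ$ ramified at $2$ and $\infty$. For odd $N$, let $U(N)$ be the usual compact open subgroup of type $\Gamma_0(N)$ away from $2$, and put
\[
X(N)=D^\times\backslash(D\otimes\Af)^\times/\Af^\times U(N).
\]
This is a profinite set on which $D_2^\times/\QQ_2^\times$ acts with finitely many orbits and finite stabilizers. Let $\Pi(N)$ be the space of locally constant functions $X(N)\to\FF_2$. In this section we bound the common kernel $\Pi(N)[\mm]$ of the $T_v$, $v\nmid2N$.

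\subsection{Gelfand--Kirillov dimension}
Let $K$ be a uniform pro-$2$ group and $\Lambda=\FF_2\lb K\rb$. The associated graded ring of $\Lambda$ is a polynomial ring in $\dim K$ variables. For a finitely generated $\Lambda$-module $Q$, let $\delta(Q)$ be the Krull dimension of its associated graded module. If $Q\neq0$, the least $i$ with $\Ext^i_\Lambda(Q,\Lambda)\ne0$ is $\dim K-\delta(Q)$; see \cite[\S5]{AB}. For an admissible smooth mod-$2$ representation $\pi$ of a $2$-adic Lie group, let $\delta(\pi)$ be $\delta$ of its dual, over any uniform open subgroup. Then $\delta(\pi)\le0$ if and only if $\pi$ is finite, and $\delta$ of an extension is the maximum of $\delta$ of its two ends. We need three more facts.
\begin{enumerate}[label=($\delta$\arabic*)]
\item If $x$ is an endomorphism of $\pi$ with $\delta(\pi)\le d$ and $\delta(\coker x)<d$, then $\delta(\ker x)<d$. This is additivity of multiplicities in dimension $d$.
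\item Let $x_1,\dots,x_k$ be commuting endomorphisms of $\pi$. A subquotient of a power of $\pi$ that is killed by all $x_i$ has $\delta\le\delta(\pi[x_1,\dots,x_k])$. This follows from the Artin--Rees lemma for the central ideal $(x_1,\dots,x_k)$ of the noetherian ring $\Lambda[x_1,\dots,x_k]$.
\item If $x$ is locally nilpotent on $\pi$ with finite kernel, then $\delta(\pi)\le1$. Indeed, the dual $Q$ is finite over $\FF_2\lb x\rb$, and a power of $x$ maps $Q$ into $\mm_\Lambda Q$. So $\dim Q/\mm_\Lambda^kQ=O(k)$.
\end{enumerate}

\begin{lem}\label{depth}
Let $\dim K=3$, and let $Q$ be the $\Lambda$-dual of a finitely generated $\Lambda$-module. Let $x_1,\dots,x_k$ be commuting endomorphisms of $Q$ with $\delta(Q/\sum x_iQ)\le1$. Then the Koszul cohomology $H^i=H^i(x_1,\dots,x_k;Q)$ vanishes for $i=0,1$.
\end{lem}
\begin{proof}
By ($\delta$2), $\delta(H^i)\le1$, so $\Hom(H^i,\Lambda)=\Ext^1(H^i,\Lambda)=0$. As $Q$ is the kernel of a map between finite free modules, $\Hom(H^i,Q)=\Ext^1(H^i,Q)=0$. So $H^0\subset Q$ is zero. The cocycles $Z^1\subset Q^k$ then form an extension of $H^1$ by $Q$. It splits, which forces $H^1=0$.
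\end{proof}

\subsection{Eigenspaces for $\GL_2(\QQ_2)$}
Let $q\nmid2N$ be a prime, and let $D'$ be the definite quaternion algebra of discriminant $q$. Take the level away from $2$ to be maximal at $q$ and of type $\Gamma_0(N)$ elsewhere. Let $\pi_{q,N}$ be the space of continuous $\QQ_2/\ZZ_2$-valued functions of this level on $D'^\times\backslash(D'\otimes\Af)^\times$. It is an admissible representation of $\GL_2(\QQ_2)$. Let $\nn$ be the Hecke ideal generated by $2$, $T_v$ and $\langle v\rangle-1$ for $v\nmid2qN$, where $\langle v\rangle$ is the action of a central uniformizer at $v$. The centre acts trivially on $\pi_{q,N}[\nn]$. Write $\Sp$ for the smooth mod-$2$ Steinberg representation, which has $\delta(\Sp)=1$.

We use the following results of Pa\v sk\=unas and Tung \cite[Theorems 1.2, 1.3 and Corollary 6.10]{PT}. After a finite extension of coefficients, an admissible representation of $\PGL_2(\QQ_2)$ decomposes into blocks indexed by semisimple mod-$2$ representations $\bar\rho$ of $G_{\QQ_2}$. The pseudodeformation ring $R^{\rm loc}_{\bar\rho}$ with determinant $\eps$ acts functorially on the block of $\bar\rho$. On an absolutely irreducible admissible unitary Banach representation, it acts through the trace of the associated two-dimensional Galois representation. The endomorphism ring of a projective generator of the dual category is finite over $R^{\rm loc}_{\bar\rho}$. Consequently, an admissible object killed by a power of the maximal ideal of $R^{\rm loc}_{\bar\rho}$ has finite length. The irreducible objects in the block of $\one$ are $\mathbf 1$ and $\Sp$.

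\begin{lem}\label{finlen}
The representation $\pi_{q,N}[\nn]$ has finite length, and its constituents are among $\mathbf 1$ and $\Sp$.
\end{lem}
\begin{proof}
We enlarge the coefficient field when necessary. Let $\Theta$ be the $\nn$-component of the continuous integral-valued functions with trivial central character on the same double coset space. Its Hecke algebra carries a pseudorepresentation $(t,\eps)$. For $g\in G_{\QQ_2}$, let $z_g$ be the endomorphism of $\Theta$ given on each block by the universal trace of $g$. We claim that $(z_g-t(g))^m=0$, where $m$ is the number of divisors of $N$.

Polynomial functions are dense in the continuous functions on $\PGL_2(\ZZ_2)$. So the $\PGL_2(\ZZ_2)$-algebraic vectors are dense in $\Theta[1/2]$. Over $\bar\QQ_2$ they generate $\bigoplus_f(\pi_{f,2}\otimes V_f)^{m_f}$. Here $f$ runs over automorphic representations unramified at $2$, the representation $V_f$ is irreducible algebraic, and $m_f\le m$. The Hecke algebra acts on the $f$-summand through the trace of a representation $\rho_f$ that is crystalline at $2$. The $z_g$ commute with the group and with the Hecke algebra, so they act on this summand by commuting $m_f\times m_f$ matrices. It suffices to show that each system $y$ of their eigenvalues equals $\tr\rho_f|_{G_{\QQ_2}}$.

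The $y$-eigenspace in $\Theta[1/2]$ has finite length, since its reduction does. So $\pi_{f,2}\otimes V_f$ embeds in one of its absolutely irreducible subquotients. If that subquotient is non-ordinary, \cite[Theorem 1.3]{CDP} says that its Galois representation has the Hodge--Tate weights prescribed by $V_f$ and the Weil representation prescribed by $\pi_{f,2}$. If it is a unitary principal series, evaluation at $1$ shows that the inducing character is a quotient of the unipotent coinvariants of $\pi_{f,2}\otimes V_f$, and the same conclusion follows. In both cases $y$ is the trace of a crystalline representation with the same weights and Frobenius eigenvalues as $\rho_f|_{G_{\QQ_2}}$. In dimension two these data determine the semisimplification. If the subquotient is a character $\chi\circ\det$, then $f$ is one-dimensional and both traces are $\chi+\chi\eps$. A twist of the continuous Steinberg representation cannot occur, because its locally algebraic vectors form a twist of the smooth Steinberg representation. The claim follows.

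On $\pi_{q,N}[\nn]$ each $t(g)$ is zero, so each $z_g$ is nilpotent. Thus $\pi_{q,N}[\nn]$ lies in the block of $\one$ and is killed by a power of the maximal ideal of $R^{\rm loc}_{\one}$.
\end{proof}

\subsection{Transfer to $D_2^\times$}
Scholze \cite[Theorem 1.1]{Sch} constructs a cohomological functor $\Sch^i(\pi)=H^i_{\text{\'et}}(\mathbb P^1_{\mathbb C_2},\mathcal F_\pi)$, $0\le i\le2$, from admissible representations of $\GL_2(\QQ_2)$ to admissible representations of $D_2^\times$. It commutes with filtered unions and preserves triviality of the central character. The elements of reduced norm $1$ act trivially on $\Sch^0(\pi)$ \cite[Proposition 4.7]{Sch}. So $\Sch^0(\pi)$ is finite for a mod-$2$ representation $\pi$ with trivial central character.

The groups $\Sch^i(\mathbf 1)=H^i(\mathbb P^1,\FF_2)$ are finite. Ludwig \cite{Lud} proved that $\Sch^2$ vanishes on mod-$p$ principal series, and hence on $\Sp$. Call $\pi$ \emph{small} if it is a mod-$2$ representation of $\PGL_2(\QQ_2)$ of finite length with constituents among $\mathbf 1$ and $\Sp$. Then $\Sch^0(\pi)$ and $\Sch^2(\pi)$ are finite for small $\pi$.

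\begin{lem}\label{small}
If $\pi$ is small, then $\delta(\Sch^1(\pi))\le1$.
\end{lem}
\begin{proof}
On small representations, $\Sch^1$ is exact up to finite groups. So it suffices to treat one infinite-dimensional small representation.

Let $\xi$ be the part of $\pi_{3,1}[2]$ on which the centre acts trivially and $\nn$ acts locally nilpotently. It contains the constants, and its dual is finite free over $\Lambda$ for a uniform open $K\subset\PGL_2(\ZZ_2)$. It is a module over $\hat\RR(3)$, which has dimension $2$ \cite[Corollary 7.9]{DM}. Let $x,y$ be a system of parameters. By Lemma \ref{finlen}, $\xi[x,y]$ is small. By Lemma \ref{depth} and Nakayama's lemma, $x,y$ is a regular sequence on the dual of $\xi$. We obtain exact sequences
\[
0\to\xi[x]\to\xi\xrightarrow{x}\xi\to0,\qquad0\to\xi[x,y]\to\xi[x]\xrightarrow{y}\xi[x]\to0 .
\]
The dual of $\xi[x,y]$ is nonzero of projective dimension at most $2$, so it is infinite.

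By the second sequence, $y$ has finite cokernel on $\Sch^1(\xi[x])$ and finite kernel on $\Sch^2(\xi[x])$. So $\delta(\Sch^2(\xi[x]))\le1$ by ($\delta$3). By the first sequence, the cokernel of $x$ on $\Sch^1(\xi)$ has $\delta\le1$. Since $\delta(\Sch^1(\xi))\le3$, fact ($\delta$1) gives $\delta(\Sch^1(\xi[x]))\le2$. Applying ($\delta$1) to $y$ now gives $\delta(\Sch^1(\xi[x,y]))\le1$.
\end{proof}

\begin{prop}\label{GK}
For every odd $N$, we have $\delta(\Pi(N)[\mm])\le1$.
\end{prop}
\begin{proof}
Choose a prime $q\nmid2N$, and put $\pi=\pi_{q,N}$. For compact open $K\subset D_2^\times$, let $Y_K$ be the Shimura curve of discriminant $2q$ with level $K$ at $2$ and the same level as $\pi$ elsewhere. By \cite[Theorem 6.2]{Sch}, there is a Hecke-equivariant isomorphism
\[
H:=\varinjlim_KH^1(Y_{K,\bar\QQ},\QQ_2/\ZZ_2)\cong\Sch^1(\pi).
\]
Finitely many elements of $\nn$ give an exact sequence $0\to\pi[\nn]\to\pi\to\pi^k\to\pi'\to0$. It shows that the cokernel of $\Sch^1(\pi[\nn])\to H[\nn]$ is a subquotient of $\Sch^0(\pi')$. The centre and the elements of norm $1$ act trivially on this admissible cokernel, so it is finite. By Lemmas \ref{finlen} and \ref{small}, $\delta(H[\nn])\le1$.

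Now apply the \v Cerednik--Drinfeld theorem at $q$ (\cite[Part III]{BC}; see also \cite[\S4]{Rib}). For sufficiently small $K$, the curve $Y_K$ has totally degenerate semistable reduction at $q$. The edges of its dual graph form the double coset space for $D^\times$ of level $KU(Nq)$. The vertices form two copies of the space of level $KU(N)$, and the endpoint maps are the two degeneracy maps. Residues give a surjection from $H^1(Y_{K,\bar\QQ},\FF_2)$ onto the cycles of this graph, that is, the functions on edges whose two pushforwards vanish. Changing the level away from $q$ gives unramified coverings of graphs. So these surjections are compatible with pullback in $K$ and with the Hecke operators.

If $f\in\Pi(N)[\mm]$, its pullback under one degeneracy map has pushforwards $(q+1)f=0$ and $T_qf=0$. Thus $\Pi(N)[\mm]$ is a subquotient of $H[2]$ killed by $\nn$, and ($\delta$2) finishes the proof.
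\end{proof}

\section{An $R=\TT$ theorem for the unrestricted deformation ring}

\subsection{Completed homology}
Fix a uniform open $K\subset D_2^\times/\QQ_2^\times$, and put $\Lambda=\FF_2\lb K\rb$. As $K$ is torsion-free, it acts freely on each $X(N)$. Let
\[
\MM_0=\FF_2\lb X(1)\rb_\mm,\qquad\MM_1=\FF_2\lb X(N_S)\rb_\mm
\]
be the $\mm$-components of the duals of $\Pi(1)$ and $\Pi(N_S)$. They are finite free $\Lambda$-modules, and $\MM_0\ne0$ because of the constant functions. By the Jacquet--Langlands correspondence and Eichler--Shimura theory, $R_S$ acts on $\ZZ_2\lb X(N_S)\rb_\mm$ with $t(\Frob_v)=T_v$. Likewise it acts on $\MM_0$ through $\RR(1)$.

For $K'\subset K$ open and normal, the standard basis makes $\FF_2[X(N)/K']$ self-dual, and the $T_v$ are self-adjoint. In the limit we get $\MM_k\cong\Hom_\Lambda(\MM_k,\Lambda)$ for $k=0,1$, with left and right actions exchanged by inversion.

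For $\ell\in S$, let
\[
e_\ell=\frac1\ell\sum_{k\bmod\ell}\begin{pmatrix}1&k/\ell\\0&1\end{pmatrix}_{\!\ell}.
\]
On vectors of level $\ell^2$, this is the average over an Iwahori subgroup containing the level group with index $\ell$. So $e=\prod_{\ell\in S}(1-e_\ell)$ is a self-adjoint idempotent. Define
\[
i=e\circ(\text{pullback}):\MM_0\to\MM_1,\qquad j=(\text{pushforward})\circ e:\MM_1\to\MM_0 .
\]
These maps are linear over $\Lambda$ and over $\RR_S$, and $i$ is the transpose of $j$.

\begin{lem}\label{eta}
We have $\gamma e=ij$ on $\MM_1$.
\end{lem}
\begin{proof}
All these operators are defined over $\ZZ_2$ at each finite level $K'$. We show that there $\gamma e=\big(\prod_\ell\ell u_\ell\big)\,ij$, with $u_\ell$ as in Lemma \ref{gysin}. This can be checked over $\bar\QQ_2$, on each automorphic representation $\pi$.

If $\pi$ is one-dimensional, then $e=0$ on it. Suppose $\pi$ is infinite-dimensional and ramified at some $\ell\in S$. Then $j=0$ on it. Its Galois representation is ramified at $\ell$, so $\gamma=0$ on it by Lemma \ref{gysin}.

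In the remaining case, each $\pi_\ell$ with $\ell\in S$ is unramified and generic. Its vectors of level $\ell^2$ form a space of dimension $3$, and its Iwahori-fixed vectors a space of dimension $2$. So $1-e_\ell$ has rank one, and $ij$ acts on the image of $e$ by the same scalar as $ji$ on spherical vectors. The level group at $\ell$ has index $\ell(\ell+1)$ in $\GL_2(\ZZ_\ell)$. The $\ell-1$ nontrivial matrices in $e_\ell$ lie in the double coset of the operator $T_\ell^2-(\ell+1)$, which has degree $\ell(\ell+1)$. Hence the factor of $ji$ at $\ell$ is
\[
\ell(\ell+1)-(\ell+1)-\frac{\ell-1}{\ell}\big(T_\ell^2-\ell-1\big)=\frac{\ell-1}{\ell}\big((\ell+1)^2-T_\ell^2\big).
\]
By Lemma \ref{gysin}, this is the value of $\eta_\ell/\ell u_\ell$.
\end{proof}

\begin{lem}\label{ihara}
The map $j$ has finite cokernel, and $i$ is injective on $H^2_\mm$.
\end{lem}
\begin{proof}
The first claim is Ihara's lemma. The Pontryagin dual of $j$ is a composite of maps $f\mapsto(1-e_\ell)f$, each applied to functions that are spherical at $\ell$. If $e_\ell f=f$, then $f$ is fixed by $\GL_2(\ZZ_\ell)$ and by $\left(\begin{smallmatrix}1&1/\ell\\0&1\end{smallmatrix}\right)$, hence by $\SL_2(\QQ_\ell)$. By strong approximation, $f$ factors through the reduced norm. Such functions of given tame level and trivial central character form a finite set, because $\ZZ_2^\times$ is finite modulo squares.

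Since $\coker j$ is finite, $\Ext^k_\Lambda(\coker j,\Lambda)=0$ for $k\le2$. Taking $\Lambda$-duals therefore gives an exact sequence
\[
0\to\MM_0\xrightarrow{\ i\ }\MM_1\to Q\to0,\qquad Q=\Hom_\Lambda(\ker j,\Lambda).
\]
By Proposition \ref{GK}, $\delta(Q/\mm Q)\le\delta(\MM_1/\mm\MM_1)\le1$. For an arbitrary module over a noetherian ring, Koszul cohomology and local cohomology first become nonzero in the same degree \cite[Theorem 2.1]{FI}. So Lemma \ref{depth} gives $H^1_\mm(Q)=0$, and the second claim follows.
\end{proof}

\begin{thm}\label{faithful}
The ring $\RR_S$ has dimension $2$, and some $w\in\MM_1$ has zero annihilator in $\RR_S$.
\end{thm}
\begin{proof}
Write $\RR(1)=\FF_2\lb x,y\rb$. By Proposition \ref{GK} and Lemma \ref{depth}, the Koszul complex of $x,y$ on $\MM_0$ is a free resolution of length $2$ of the nonzero $\Lambda$-module $\MM_0/\mm\MM_0$. So this module is infinite. By Lemma \ref{ihara}, there is $w\in e\MM_1$ with $jw\notin\mm\MM_0$.

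Since $H^0_\mm(\MM_0)=H^1_\mm(\MM_0)=0$, the socle of $H^2_\mm(\MM_0)$ is naturally $\Ext^2_{\RR(1)}(\FF_2,\MM_0)=\MM_0/\mm\MM_0$. The same holds for $\RR(1)$ in place of $\MM_0$. So the map $\RR(1)\to\MM_0$, $1\mapsto jw$, is nonzero on the one-dimensional socle of $H^2_\mm(\RR(1))$. It is therefore injective on $H^2_\mm$. By Lemmas \ref{eta} and \ref{ihara}, so is the map $1\mapsto ijw=\gamma w$. Now apply Proposition \ref{criterion}, and note that $\RR_S$ surjects onto $\RR(1)$.
\end{proof}

A \emph{newform of type $N$} will mean a cuspidal newform over $\bar\QQ_2$ of weight $2$, trivial character and residual representation $\one$, whose level divides $2^aN$ for some $a$. Each such form gives a point of $\Spec R(N)$.

\begin{cor}\label{dense}
For every odd $N$, the ring $R(N)$ is reduced, $\ZZ_2$-flat and Cohen--Macaulay of dimension $3$ and type $2^s$. The newforms of type $N$ are Zariski dense in $\Spec R(N)$.
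\end{cor}
\begin{proof}
Choose $S$ containing the primes dividing $N$. By Theorem \ref{faithful}, Proposition \ref{complex}(3) applies to $N$ and to $N_S$.

The kernel of the action of $R_S$ on the torsion-free module $\ZZ_2\lb X(N_S)\rb_\mm$ lies in $2R_S$, by Theorem \ref{faithful}. It is therefore $2$-divisible, hence zero. So $R_S$ is reduced, and the automorphic points are dense in its spectrum. We may discard the finitely many points that come from one-dimensional representations, since every component has dimension $3$.

The quotient $R(N)$ is Cohen--Macaulay of the same dimension. So its spectrum is a union of components of $\Spec R_S$, and it is generically reduced, hence reduced. The cuspidal points that lie on it are dense in it. Their Galois representations are unramified at odd $\ell\nmid N$ and have unipotent inertia at $\ell\,\|\,N$. By Carayol's theorem they come from newforms of type $N$.
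\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{twoadic}
Let $S$ be the set of primes dividing $N$. Let $Z$ be the maximal pro-$2$ quotient of $G_S^{\rm ab}/\langle c\rangle$, and put $\Omega=\ZZ_2\lb Z\rb$, a complete intersection of dimension $2$. The character $d\eps^{-1}$ makes $\tilde R$ an $\Omega$-algebra with $\tilde R/\mm_\Omega\tilde R=\RR_S$.

Let $\tilde U\subset U(N_S)$ be the subgroup whose lower right entries have odd order modulo each $\ell\in S$. Put $\tilde X=D^\times\backslash(D\otimes\Af)^\times/\tilde U$. The centre acts on $\tilde X$ through $Z$, by class field theory, with quotient $X(N_S)$. The action is free, since an element of $D^\times$ that is central at $2$ lies in $\QQ^\times$. So $\tilde\MM=\ZZ_2\lb\tilde X\rb_\mm$ is a topologically free $\Omega$-module with reduction $\MM_1$. The ring $\tilde R$ acts on it through its quotient $\tilde\TT$.

Lift the element $w$ of Theorem \ref{faithful} to $\tilde w\in\tilde\MM$. Choose a surjection $\Phi\to\tilde R$ from a topologically free $\Omega$-module that is an isomorphism modulo $\mm_\Omega$. The composite $\Phi\to\tilde R\to\tilde R\tilde w\subset\tilde\MM$ is injective modulo $\mm_\Omega$, hence is a split injection. So $\tilde R\cong\Phi$ acts faithfully on $\tilde\MM$, and $\tilde R=\tilde\TT$. This ring is reduced because the Hecke operators act semisimply. It is flat over $\Omega$, and its closed fibre $\RR_S$ is Gorenstein of dimension $2$ by Corollary \ref{dense}. Hence it is Gorenstein of dimension $4$.\qed

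\section{Structure of $A(N,\FF_2)_\one$ for odd $N$}

Let $\Sigma$ be the set of primes $\ell\,\|\,N$. For $a\ge2$, let $L_a$ be the lattice of forms $f$ in $S_2(\Gamma_0(2^aN),\ZZ_2)_\one$ such that $a_k(f)=0$ whenever $k$ is even or divisible by a prime $\ell$ with $\ell^2\mid N$. Let $\TT_a$ be the algebra generated on $L_a$ by the $T_v$ for $v\nmid2N$ and the $U_\ell$ for $\ell\in\Sigma$. Put $\TT=\varprojlim\TT_a$.

Every Fourier coefficient of $f\in L_a$ is either zero or $a_1(Tf)$ for a Hecke operator $T\in\TT_a$. So, by the usual argument, $(T,f)\mapsto a_1(Tf)$ is a perfect pairing over $\ZZ_2$. In particular,
\begin{equation}\label{qexp}
\text{an element of $\TT$ that kills every $L_a/2L_a$ lies in $2\TT$.}
\end{equation}
Removing Euler factors from a newform of type $N$ gives a nonzero eigenform in some $L_a\otimes\bar\QQ_2$. So $R(N)$ is a subring of $\TT$, by Corollary \ref{dense}. For $\ell\in\Sigma$ and $g\in\Gamma$, we have in $\TT$ the relations
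\begin{equation}\label{U}
U_\ell^2-t(\sigma_\ell)U_\ell+\ell=0,\qquad U_\ell\big(t(g\tau_\ell)-t(g)\big)=t(g\tau_\ell\sigma_\ell)-t(g\sigma_\ell).
\end{equation}
These are checked separately on $\ell$-old and $\ell$-new forms, as in \cite[Propositions 5.1 and 5.3]{DM}.

\begin{lem}\label{saturated}
If $x\in\TT$ and $2x\in R(N)$, then $x\in R(N)$.
\end{lem}
\begin{proof}
For $J\subset\Sigma$, put $U_J=\prod_{\ell\in J}U_\ell$. By \eqref{U}, we can write $x=\sum_Jx_JU_J$ with $x_J\in R(N)$. Let $J$ be maximal with $x_J\ne0$, and suppose $J\ne\emptyset$. Put $N'=N/\prod_{\ell\in J}\ell$.

Let $f$ be a newform of type $N'$. For large $a$, its isotypic part in $L_a\otimes\bar\QQ_2$ is a tensor product of spaces indexed by $\Sigma$, with $U_\ell$ acting on the $\ell$-th factor. For $\ell\in J$, that factor has dimension $2$ and $U_\ell$ is not scalar on it. In each other factor, choose an eigenline. On the resulting subspace the operators $U_{J'}$, for $J'\subset J$, are linearly independent. By maximality of $J$, the coefficient of $U_J$ in the action of $x$ is the value $x_J(f)$. But $x$ acts as a scalar, so $x_J(f)=0$.

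By Corollary \ref{dense} in level $N'$, the element $x_J$ lies in the kernel of $R(N)\to R(N')$. This kernel is generated by the $t(g\tau_\ell)-t(g)$ with $\ell\in J$. The second relation in \eqref{U} now rewrites $x_JU_J$ as an $R(N)$-linear combination of the $U_{J'}$ with $J'\subsetneq J$. Repeating this, with the largest sets $J$ first, leaves only the term $J=\emptyset$.
\end{proof}

\begin{thm}\label{main}
For every odd $N$, the surjection $\RR(N)\to A(N)_\one$ is an isomorphism. This ring is Cohen--Macaulay of dimension $2$ and type $2^s$, where $s=\#\Sigma$.
\end{thm}
\begin{proof}
By Hatada's theorem \cite[Theorem 1]{Hat}, a form of level $\Gamma_0(2^aN)$ is a $2$-adic limit of forms of level $\Gamma_0(N)$. So $L_a/2L_a$ is a Hecke submodule of $M(N,\FF_2)$. If $x\in R(N)$ maps to zero in $A(N)_\one$, then $x\in2\TT$ by \eqref{qexp}. Hence $x\in2R(N)$ by Lemma \ref{saturated}. The second assertion follows from Corollary \ref{dense}.
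\end{proof}

\begin{cor}\label{red}
For every odd $N$, we have $\hat\RR(N)\cong A(N^2)_\one$ and $\hat\RR(N)^{\rm red}\cong A(N)^{\rm red}_\one$.
\end{cor}
\begin{proof}
The first statement is Theorem \ref{main} in level $N^2$. For the second, it suffices to see that level-$\ell$ shape is automatic over a field of characteristic $2$, as in \cite[Proposition 7.6]{DM}. In the associated semisimple representation, $\tau_\ell$ is conjugate to $\tau_\ell^\ell$, so its eigenvalues are roots of unity. They are trivial because $\Gamma$ is a pro-$2$ group. Unipotent inertia implies level-$\ell$ shape.
\end{proof}

\section{Complements and questions}

\subsection{Prime levels $N\equiv3,5\pmod8$}
Theorem \ref{main} recovers the explicit ring of Monsky and Deo--Medvedovsky, in the range predicted in \cite{DM}.

\begin{cor}\label{explicit}
The isomorphism \eqref{DMring} holds for every prime $N\equiv3,5\pmod8$.
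\end{cor}
\begin{proof}
Write $\sigma,\tau$ for $\sigma_N,\tau_N$. By \cite[Corollary 7.4]{DM}, the elements
\[
x=t(\sigma),\qquad y=t(c\sigma),\qquad z=t(c\tau),\qquad w=t(c\tau\sigma)-t(c\sigma)
\]
form a basis of the cotangent space of $\RR(N)=A(N)_\one$. Since $\kappa=x\nu$ modulo $2$, we have $xz=xw=0$. In $\TT/2$, which contains $\RR(N)$, the relations \eqref{U} give $w=U_Nz$ and then $w^2+z^2=xzw=0$. So the ring in \eqref{DMring} surjects onto $A(N)_\one$.

That ring is defined by the maximal minors of $\left(\begin{smallmatrix}x&0&z+w\\0&z+w&z\end{smallmatrix}\right)$, so it is Cohen--Macaulay of dimension $2$ and multiplicity $3$. The ring $A(N)_\one$ is Cohen--Macaulay of dimension $2$ and embedding dimension $4$, so it has multiplicity at least $3$. The kernel therefore has dimension less than $2$, and must vanish.
\end{proof}

\subsection{The partially full Hecke algebra}
Let $A(N)^{\rm pf}_\one$ be obtained from $A(N)_\one$ by adjoining the operators $U_\ell$ for $\ell\mid N$. The following extends \cite[Theorem 14.1]{DM}.

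\begin{cor}
For odd squarefree $N$, the algebra $A(N)_\one^{\rm pf}$ is the quotient of the polynomial ring $\RR(N)[U_\ell:\ell\mid N]$ by the relations \eqref{U}.
\end{cor}
\begin{proof}
Let $R^{\rm pf}$ be the corresponding quotient of $R(N)[U_\ell:\ell\mid N]$. The rewriting in the proof of Lemma \ref{saturated} uses only \eqref{U}. It shows that every element of $\ker(R^{\rm pf}\to\TT)$ comes from $R(N)$, and so is zero. By \eqref{qexp}, $R^{\rm pf}/2=\TT/2$ acts faithfully on $\bigcup_aL_a/2L_a$. The relations \eqref{U} hold modulo $2$ in every weight, so this action factors through the surjection $R^{\rm pf}/2\to A(N)^{\rm pf}_\one$.
\end{proof}

\subsection{Remaining questions}
\begin{enumerate}[itemsep=3pt]
\item Do Theorems \ref{A} and \ref{C} hold at the other maximal ideals of $A(N,\FF_2)$? Our argument starts from level one, where only $\one$ occurs, so it does not reach them.
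\item The presentation \eqref{pres} depends on the words $\sigma_\ell\in F$. To what extent is the isomorphism class of $A(N)_\one$ determined by quadratic residue symbols among $-1$, $2$ and the primes dividing $N$?
\end{enumerate}

\begin{thebibliography}{RSV}
\small
\bibitem[AB]{AB} K.~Ardakov and K.~A.~Brown, \emph{Ring-theoretic properties of Iwasawa algebras: a survey}, Doc. Math., Extra Volume Coates (2006).
\bibitem[B]{B} J.~Bella\"iche, \emph{Une repr\'esentation galoisienne universelle attach\'ee aux formes modulaires modulo $2$}, C. R. Math. Acad. Sci. Paris 350 (2012).
\bibitem[BK]{BK} J.~Bella\"iche and C.~Khare, \emph{Level 1 Hecke algebras of modular forms modulo $p$}, Compos. Math. 151 (2015).
\bibitem[BC]{BC} J.-F.~Boutot and H.~Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque 196--197 (1991).
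\bibitem[C]{C} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, Vol.~1, Cambridge Univ. Press, 2014.
\bibitem[CDP]{CDP} P.~Colmez, G.~Dospinescu and V.~Pa\v sk\=unas, \emph{The $p$-adic local Langlands correspondence for $\GL_2(\QQ_p)$}, Camb. J. Math. 2 (2014).
\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{The invariant theory of matrices}, Amer. Math. Soc., 2017.
\bibitem[D1]{D} S.~V.~Deo, \emph{Structure of Hecke algebras of modular forms modulo $p$}, Algebra Number Theory 11 (2017).
\bibitem[D2]{D2} S.~V.~Deo, \emph{On density of modular points in pseudo-deformation rings}, arXiv:2105.05823.
\bibitem[DM]{DM} S.~V.~Deo and A.~Medvedovsky, \emph{Mod-$2$ Hecke algebras of level $3$ and $5$}, arXiv:2208.00429.
\bibitem[Don]{Don} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).
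\bibitem[FI]{FI} H.-B.~Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003).
\bibitem[GN]{GN} T.~Gee and J.~Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[HM]{HM} D.~Hansen and L.~Mann, \emph{$p$-adic sheaves on classifying stacks, and the $p$-adic Jacquet--Langlands correspondence}, preprint, 2022.
\bibitem[Has]{Has} M.~Hashimoto, \emph{Good filtrations of symmetric algebras and strong $F$-regularity of invariant subrings}, Math. Z. 236 (2001).
\bibitem[Hat]{Hat} K.~Hatada, \emph{On classical and $l$-adic modular forms of levels $Nl^m$ and $N$}, J. Number Theory 87 (2001).
\bibitem[HW]{HW} Y.~Hu and H.~Wang, \emph{On some mod $p$ representations of quaternion algebra over $\QQ_p$}, arXiv:2201.01464.
\bibitem[IKM]{IKM} S.~Iyengar, C.~Khare and J.~Manning, \emph{Congruence modules and the Wiles--Lenstra--Diamond numerical criterion in higher codimensions}, Invent. Math. 238 (2024).
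\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Len]{Len} H.~W.~Lenstra, Jr., \emph{Complete intersections and Gorenstein rings}, in Elliptic curves, modular forms, and Fermat's last theorem, Int. Press, 1995.
\bibitem[Lud]{Lud} J.~Ludwig, \emph{A quotient of the Lubin--Tate tower}, Forum Math. Sigma 5 (2017).
\bibitem[NS]{NS} J.-L.~Nicolas and J.-P.~Serre, \emph{Formes modulaires modulo $2$: structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012).
\bibitem[O1]{O1} OpenAI, \emph{Unrestricted pro-modularity at the prime two}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem[O2]{O2} OpenAI, \emph{The dimension of the two-adic Hecke algebra at odd level}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem[Pan]{Pan} L.~Pan, \emph{The Fontaine--Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022).
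\bibitem[Pa\v s]{Pas} V.~Pa\v sk\=unas, \emph{On some consequences of a theorem of J.~Ludwig}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[PT]{PT} V.~Pa\v sk\=unas and S.-N.~Tung, \emph{Finiteness properties of the category of mod $p$ representations of $\GL_2(\QQ_p)$}, Forum Math. Sigma 9 (2021).
\bibitem[RSV]{RSV} T.~Raedschelders, \v S.~\v Spenko and M.~Van den Bergh, \emph{The Frobenius morphism in invariant theory}, Adv. Math. 348 (2019).
\bibitem[Rib]{Rib} K.~A.~Ribet, \emph{On modular representations of $\mathrm{Gal}(\bar\QQ/\QQ)$ arising from modular forms}, Invent. Math. 100 (1990).
\bibitem[Sch]{Sch} P.~Scholze, \emph{On the $p$-adic cohomology of the Lubin--Tate tower}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem[Z]{Z} X.~Zhang, \emph{Modular points and dimensions of Eisenstein deformation spaces}, arXiv:2512.21249.
\end{thebibliography}
\end{document}
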